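\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Polygonal Complexes]{Regular Polygonal Complexes in Euclidean and Spherical Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pellicer and Schulte showed that, up to similarity, euclidean $3$-space $\E^3$ contains exactly 25 regular polygonal complexes other than polyhedra, and they conjectured that no two are combinatorially isomorphic. We prove that every isomorphism, and even every combinatorial embedding, between these complexes is a similarity. This establishes the conjecture and determines all the automorphism groups. We then carry the enumeration over to the $3$-sphere. Apart from polyhedra, the finite regular polygonal complexes in $\E^4$ consist, up to similarity, of 196 individual complexes and an infinite family with $\varphi(n)$ members on $2n$ vertices for each $n\geq 3$.
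\end{abstract}

\maketitle

\section{Introduction}

A polygonal complex is assembled from polygons, possibly skew or infinite, so that every edge belongs to the same number $r\geq 2$ of them. It is \emph{regular} when its symmetry group acts flag-transitively. The case $r=2$ is that of the regular polyhedra, which were listed in $\E^3$ by Gr\"unbaum~\cite{gr} and Dress~\cite{d1,d2}. For $r\geq 3$, Pellicer \& Schulte~\cite{ps1,ps2} found exactly 25 similarity classes in $\E^3$. They conjectured that these are combinatorially distinct, and they left open the automorphism groups and the existence of non-geometric subcomplex relationships~\cite[\S8]{ps2}. Schulte~\cite[Problem~7.5]{inc} later asked for a classification in dimensions $d\geq 4$.

We strengthen the theorem of \cite{ps2} in two directions. First, the 25 complexes are pairwise non-isomorphic, all their automorphisms are symmetries, and all embeddings between them are similarities. The statements about isomorphisms come from a rigidity criterion valid in every dimension. Second, we classify the finite regular complexes with $r\geq 3$ in $\E^4$, that is, the regular complexes of spherical $3$-space. There are 196 of them besides one infinite family. Since McMullen~\cite{pm1} has enumerated the finite regular polyhedra in $\E^4$, this settles Schulte's problem for finite polygonal complexes in dimension $4$. The infinite complexes in $\E^4$ are not classified here.

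The rigidity argument applies the barycentric method for crystal nets of Delgado-Friedrichs~\cite{df} and Kotani \& Sunada~\cite{ks}; its key lemma is known, and we include a proof in the manner of Choquet \& Deny~\cite{cd}. The spherical enumeration uses the generating subgroups of \cite{ps1}, a standard finiteness test by Galois conjugation, and quaternions as in Du Val~\cite{dv} and \cite{pm1}. Unlike \cite{ps1,ps2}, we find the edge graphs first and the faces afterwards. Some members of the list are familiar, notably the $2$-skeletons of the finite regular $4$-polytopes in $\E^4$ (see \cite{cox,pm}).

Section~\ref{basic} collects definitions and quoted results, and Section~\ref{rigid} deals with isomorphisms. Section~\ref{four} describes the generators and vertex-figures of finite complexes in $\E^4$. These complexes are enumerated in Sections~\ref{dih} and~\ref{cyc}, according as the pointwise stabilizer of an edge is dihedral or cyclic. The results are assembled in Section~\ref{enum}, and embeddings are treated in Section~\ref{sub}.

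\section{Terminology and basic facts}\label{basic}

We use the definitions of \cite{ps2}, with $\E^d$ in place of $\E^3$. A \emph{polygon} is a cycle, or a locally finite two-way infinite path, of line segments with distinct vertices. A \emph{(polygonal) complex} $\K$ consists of points, segments and polygons, called its \emph{vertices}, \emph{edges} and \emph{faces}, subject to four conditions: the edge graph is connected; every vertex-figure is connected; every edge lies in exactly $r\geq 2$ faces; and every compact set meets only finitely many faces. Here the \emph{vertex-figure} at $v$ is the multigraph on the neighbors of $v$ which has one edge $xy$ for each face containing the path $(x,v,y)$. An \emph{embedding} of one complex in another is an injection of vertex-sets taking edges to edges and faces onto faces. It is an \emph{isomorphism} if all vertices, edges and faces occur as images.

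The \emph{symmetry group} $G=G(\K)$ consists of the isometries of the affine hull of $\K$ that preserve $\K$; they act on the right. We call $\K$ \emph{regular} if $G$ is transitive on the flags (incident vertex-edge-face triples), and \emph{combinatorially regular} if its automorphism group is. Let $\K$ be regular with base flag $\{F_0,F_1,F_2\}$, and let $G_i$ be the stabilizer of the two members other than $F_i$. The connectedness conditions imply that
\begin{equation}\label{gen}
G=\langle G_0,G_1,G_2\rangle,\qquad H:=G_{F_0}=\langle G_1,G_2\rangle
\end{equation}
(see \cite[\S3]{ps1}, or \cite[\S3]{inc} for arbitrary incidence complexes). We call $H$ the \emph{vertex-figure group}. The group $G_2$ fixes $F_1$ pointwise and is transitive on the $r$ faces containing it.

We write $[p,q]$ for a finite reflection group in $\E^3$ and $[p,q]^+$ for its rotation subgroup, and we set $[3,3]^*=[3,3]^+\times\{\pm I\}$. The dihedral group $D_m$ has order $2m$. Finally, $\tau=(1+\sqrt5)/2$, and $\varphi$ is Euler's function.

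Three results about $\E^3$ will be quoted. None is needed for the enumeration in $\E^4$.

\begin{itemize}
\item[(A)] \cite{ps1,ps2} Up to similarity there are 25 regular complexes with $r\geq3$. Their groups are affinely irreducible crystallographic groups. As a graph, each vertex-figure is a square, tetrahedron, octahedron, cube or cuboctahedron, with single or double edges. The square occurs only with double edges, in the complexes $\K_5(1,2)$ and $\K_2(1,1)$; its vertices have the form $v\pm ae_i$, $v\pm ae_j$, and all three pairs $\{i,j\}$ occur as $v$ varies. The other vertex-figures with double edges are Platonic solids centered at $v$.
\item[(B)] \cite[\S2]{ps1} Two faces of a regular complex that share two adjacent edges are interchanged by the reflection in the plane of these edges.
\item[(C)] \cite[Ch.~7E]{arp} Up to similarity, the infinite regular polyhedra which are not blends are six planar and twelve pure ones. They are precisely those whose group is an irreducible crystallographic group on the affine hull.
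\end{itemize}

\section{Isomorphisms of infinite complexes}\label{rigid}

A complex in $\E^d$ is \emph{periodic} if it is invariant under a lattice of translations of rank $d$; this lattice then has finitely many orbits of vertices and edges. A function on the vertices is \emph{harmonic} if its value at each vertex is the mean of its values at the neighbors. The complex is \emph{balanced} if each vertex is the centroid of its neighbors, that is, if affine functions are harmonic.

\begin{lemma}\label{harm}
Let $\K$ be periodic and balanced. Then every harmonic function $f$ whose differences along edges are bounded is the restriction of an affine function.
\end{lemma}

\begin{proof}
For a lattice vector $t$ put $\Delta_t g(x)=g(x+t)-g(x)$. We first show that a bounded harmonic function $g$ is constant. Let $M=\sup\Delta_t g$. As there are finitely many vertex orbits, we can find a vertex $x_0$ and lattice vectors $t_j$ with $\Delta_tg(x_0+t_j)\to M$. Along a subsequence, the functions $g(\,\cdot+t_j)$ converge pointwise to a bounded harmonic function $g_\infty$. The harmonic function $\Delta_tg_\infty$ attains its maximum $M$ at $x_0$ and hence is constant. So $g_\infty(x_0+kt)=g_\infty(x_0)+kM$ for all $k$, which forces $M=0$. The same applies to $-g$. Thus $g$ is lattice invariant, attains its maximum, and is constant.

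For fixed $t$, the graph distance between $x$ and $x+t$ is bounded. Hence $\Delta_tf$ is bounded and harmonic, and equals a constant $c(t)$. The additive function $c$ extends to a linear form $\ell$ on $\E^d$. Then $f-\ell$ is harmonic and lattice invariant, so it is constant.
\end{proof}

\begin{theorem}\label{crit}
Let $\K$ and $\LL$ be regular complexes, of any dimensions, whose groups are affinely irreducible crystallographic groups on their affine hulls.
\begin{itemize}
\item[(a)] If both are balanced, then every isomorphism between their edge graphs is the restriction of a similarity.
\item[(b)] If $\K$ is not balanced, then there are uncountably many mutually non-similar regular complexes isomorphic to $\K$ and invariant under $G(\K)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Lemma~\ref{harm} applies to the coordinates of the isomorphism and of its inverse. So the isomorphism is an invertible affine map. Let $E(\K)$ be the finite set of edge vectors of $\K$. The quadratic form
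\begin{equation}\label{form}
\xi\mapsto\sum_{e\in E(\K)}\langle\xi,e\rangle^2
\end{equation}
is invariant under the linear parts of the symmetries of $\K$. By irreducibility it is a positive multiple of $|\xi|^2$, and the same holds for $\LL$. The linear part of our affine map takes $E(\K)$ onto $E(\LL)$, so it is a multiple of an orthogonal map.

(b) Let $v,v'$ be the vertices of $F_1$, let $v+\delta$ be the centroid of the neighbors of $v$, and put $v_\epsilon=v+\epsilon\delta$. This point is fixed by $H$, and for small $\epsilon$ its stabilizer in the discrete group $G$ is exactly $H$. So the map $vR\mapsto v_\epsilon R$ $(R\in G)$ carries $\K$ to an isomorphic regular complex, with the same density of vertices. If $R_0\in G$ interchanges $v$ and $v'$, then the derivative of the squared edge length $|v_\epsilon-v_\epsilon R_0|^2$ at $\epsilon=0$ is
\[ -4\langle v'-v,\delta\rangle=-4|\delta|^2\neq0 .\]
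Hence the similarity invariant $(\text{edge length})^d\cdot(\text{density})$, where $d$ is the dimension, is strictly monotone near $\epsilon=0$.
\end{proof}

In $\E^3$, every regular complex with $r\geq3$ is balanced. Indeed, $G_2$ contains a non-trivial rotation about $F_1$, so the centroid of the neighbors of a vertex lies on the line of every edge at that vertex, and these lines are not all equal. The planar and pure polyhedra are balanced too, since otherwise Theorem~\ref{crit}(b) would contradict (C). Thus Theorem~\ref{crit}(a) applies to all these complexes.

Next let $\K$ be any periodic balanced complex in $\E^3$. By Lemma~\ref{harm} its automorphisms are affine maps, and their linear parts permute $E(\K)$. An affine change of coordinates that makes (\ref{form}) the standard form therefore turns all automorphisms into symmetries. We have proved the following.

\begin{theorem}\label{iso}
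Every isomorphism between two infinite regular complexes in $\E^3$, neither a blended polyhedron, is a similarity. So these $25+6+12$ complexes are mutually non-isomorphic, and the automorphism group of each is its symmetry group. Moreover, every periodic, balanced, combinatorially regular complex in $\E^3$ with $r\geq3$ is an affine image of one of the 25.
\end{theorem}

This proves the conjecture of \cite{ps2} for all infinite complexes. Finite polyhedra have to be excepted, because of classical isomorphisms such as $\{3,5\}\cong\{3,\frac52\}$.

\section{Finite complexes in $\E^4$}\label{four}

Throughout Sections~\ref{four}--\ref{cyc}, $\K$ is a finite regular complex in $\E^4$ with $r\geq3$, and its vertices lie on the unit sphere about their centroid $o$.

\subsection{Generators}

Let $w,v,v',w'$ be consecutive vertices of $F_2$, with $F_0=v$ and $F_1=vv'$ (so $w'=w$ for a triangle). No edge is a diameter, since otherwise each vertex would have only one neighbor. Thus
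\[ v'=(\cos\lambda)\,v+(\sin\lambda)\,u,\qquad 0<\lambda<\pi, \]
with a unit vector $u$ in $V:=v^\perp$, the \emph{direction} of $v'$. Let $P$ be the plane spanned by $v,v'$, and let $N:=P^\perp$. The group $G_2$ fixes $P$ pointwise and has order at least $3$. Hence $\K$ spans $\E^4$, and $G_2$ acts faithfully on $N$ as $C_m$ with $m\geq3$ or as $D_m$ with $m\geq2$. We regard $H$ as a subgroup of $O(V)$, in which $G_2$ is the stabilizer of $u$. The orbit $uH$ is the \emph{star} of $\K$.

Let $\alpha$ be the angle between the directions of $v'$ and $w$. Then $\alpha\neq\pi$; otherwise the connected vertex-figure would have only two vertices and $\K$ would lie in $P$. So the projection $w_N$ of $w$ on $N$ is non-zero. Let $\psi$ be the oriented angle from $w_N$ to $w'_N$, and let $T$ be the reflection in the hyperplane spanned by $w,v,v'$.

The stabilizer of the base flag lies in $\langle T\rangle$. Choose $R_0\in G_0$ interchanging $v,v'$, and $R_1\in G_1$ interchanging $v',w$. Their squares are proper isometries in $\langle T\rangle$, so both are involutions. Moreover $R_0$ normalizes $G_2$, and (\ref{gen}) gives $H=\langle G_2,R_1\rangle$ and $G=\langle H,R_0\rangle$. The next lemma is the converse, a form of Wythoff's construction.

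\begin{lemma}\label{wyt}
Let $v,v',u$ be as above, and let $H$ be a finite subgroup of $O(V)$ in which $u$ has a stabilizer $G_2$ of order at least $3$. Let $R_1\in H$ be an involution with $uR_1\neq\pm u$ and $H=\langle G_2,R_1\rangle$. Let $R_0\in O(4)$ be an involution that interchanges $v,v'$ and normalizes $G_2$. Suppose that $G=\langle H,R_0\rangle$ is finite and $G_v=H$. Put $w=v'R_1$ and $w'=wR_0$, and define $\psi$ and $T$ as above.

Then the images of $vv'$ under $\langle R_0,R_1\rangle$ form a polygon $F_2$, and the images of $v$, $vv'$, $F_2$ under $G$ form a complex $\K$ on which $G$ is flag-transitive. We have $r=|G_2|$, except that $r=|G_2|/2$ if $T\in G_2$ and $\psi\in\{0,\pi\}$. When $r\geq3$, the following also hold.
\begin{itemize}
\item[(a)] $G(\K)=G$ if $\psi\notin\{0,\pi\}$, or if $T\in G$, or if $T$ does not preserve the star.
\item[(b)] If $\psi\in\{0,\pi\}$ and $T$ normalizes $G_2$, then $T\in G(\K)$.
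\item[(c)] Two such complexes with the same $w,v,v'$ are congruent if and only if they coincide or are interchanged by $T$.
\end{itemize}
\end{lemma}

\begin{proof}
The points $v_j=v(R_1R_0)^j$ satisfy $v_{-1}=w$ and $v_1=v'\neq w$. So they form a polygon, on whose flags $\langle R_0,R_1\rangle$ is transitive. It follows that the faces containing $vv'$ are the images of $F_2$ under $G_v\cap G_{v'}=G_2$, and that $G$ is flag-transitive. The vertex-figures and the edge graph are connected because $H=\langle G_2,R_1\rangle$ and $G=\langle H,R_0\rangle$.

Only $I$ and $T$ can fix $o$ and the base flag. Now $T$ commutes with $R_1$, and it commutes with $R_0$ exactly when $w'$ lies in its mirror, that is, when $\psi\in\{0,\pi\}$. So this is the condition for $T$ to fix the base flag. This gives the value of $r$, and also (a), since $G(\K)$ is generated by $G$ and the stabilizer of the base flag. In (b), $T$ normalizes $G$ and fixes the base flag, so it preserves $\K$. In (c), a congruence can be chosen to match the base flags, and then it is $I$ or $T$.
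\end{proof}

\subsection{Vertex-figures}

\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|l|}\hline
star & $H$ & $G_2$ & angles $\alpha$\\ \hline\hline
tetrahedron & $[3,3]$ & $D_3$ & $\arccos(-\frac13)$\\
octahedron & $[3,3]$ & $D_2$ & $\frac\pi2^\dagger$\\
octahedron & $[3,4]$ & $D_4$ & $\frac\pi2$\\
cube & $[3,4]$ & $D_3$ & $\arccos\frac13$\\
cuboctahedron & $[3,4]$ & $D_2$ & $\frac\pi3^\dagger,\ \frac{2\pi}3^\dagger$\\
icosahedron & $[3,5]$ & $D_5$ & $\arccos(\pm\frac1{\sqrt5})$\\
dodecahedron & $[3,5]$ & $D_3$ & $\arccos(\pm\frac{\sqrt5}3),\ \arccos(\pm\frac13)^\dagger$\\
icosidodecahedron & $[3,5]$ & $D_2$ & $\frac\pi5^\dagger,\ \frac\pi3^\dagger,\ \frac{2\pi}5^\dagger,\ \frac{3\pi}5^\dagger,\ \frac{2\pi}3^\dagger,\ \frac{4\pi}5^\dagger$\\
$n$-gon, $n\geq3$ & $[2,n]$ & $D_2$ & $\frac{2\pi k}n$, with $0<k<\frac n2$ and $(k,n)=1$\\ \hline
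\end{tabular}
\medskip
\caption{The stars with dihedral $G_2$. A dagger means that $T\notin H$.}\label{stars}
\end{table}

\begin{lemma}\label{starlem}
If $G_2$ is cyclic, then $H$ is $[3,3]^+$, $[3,4]^+$, $[3,5]^+$ or $[3,3]^*$. If $G_2$ is dihedral, then the star, $H$ and $\alpha$ appear in Table~\ref{stars}. Each angle in the table determines $w$ up to $G_2$, and admits an involution $R_1$ with $H=\langle G_2,R_1\rangle$.
\end{lemma}

\begin{proof}
The line of $u$ is a rotation axis of $H$ which is not invariant under $H$. If $H$ is an axial group, then $u$ spans a secondary $2$-fold axis. As $|G_2|\geq3$, this axis lies in two mirrors, and so $H=[2,n]$ with $n\geq3$. Otherwise $H$ is one of the seven polyhedral groups. The three reflection groups among them have dihedral $G_2$ and give the first eight rows, and the three rotation groups have cyclic $G_2$. In $[3,3]^*$ the $3$-fold axes have cyclic stabilizers. Its $2$-fold axes cannot occur, since each is invariant under all involutions of the group and hence under $\langle G_2,R_1\rangle$.

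In each row, the points of the star at a given angle $\alpha\neq0,\pi$ from $u$ form a single $G_2$-orbit, apart from $\alpha=\pi/2$ for the icosidodecahedron. When they do, some $R_1\in H$ interchanges $v'$ and $w$, and it is an involution as before. Then $H=\langle G_2,R_1\rangle$ if and only if the graph joining points of the star at angle $\alpha$ is connected.

This graph is disconnected for the obtuse angle of the cube, for the right angles of the cuboctahedron and icosidodecahedron, and for $(k,n)>1$. It is connected in the remaining cases. This is clear for the $n$-gons and for the edge graphs of the solids. For the dodecahedron and $\cos\alpha=\frac13$, the graph joins vertices at distance two, and is connected and non-bipartite. In a centrally symmetric star, a connected non-bipartite graph for $\alpha$ gives a connected graph for $\pi-\alpha$, since the two have the same endpoints of walks of even length. For the icosidodecahedron, the only groups strictly between $G_2$ and $H$ are $[2,2]$ and $[3,3]^*$, and these move $u$ only through multiples of $\pi/2$. Finally, $T\in H$ exactly when the $G_2$-orbit of $w$ has $m$ rather than $2m$ points, which accounts for the daggers.
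\end{proof}

Except in the second row, $H$ is the full symmetry group of the star in $O(V)$.

\section{Complexes with dihedral $G_2$}\label{dih}

\subsection{The edge graphs}

Let $G_2=D_m$. Choose unit simple roots $a,b,c$ for the reflection group $H$, such that $b,c\in N$ are simple roots for $G_2$ and $s:=\langle a,u\rangle>0$. Write
\[ \langle a,b\rangle=-\beta,\qquad \langle a,c\rangle=-\gamma,\qquad \langle b,c\rangle=-\mu=-\cos(\pi/m). \]
Since $G_2$ is simply transitive on its simple systems, the coset $R_0G_2$ contains a unique element $\rho$ preserving $\{b,c\}$. It is an involution, and $G=\langle H,\rho\rangle$. We call the edge graph \emph{straight} if $\rho$ fixes $b$ and $c$, and \emph{twisted} if $\rho$ interchanges them. The row of Table~\ref{stars}, this type, and $\lambda$ are congruence invariants of $\K$, and together they determine $G$ and the edge graph.

Put $a'=a\rho$ and $t=\langle a,a'\rangle$. The reflections with roots $a,b,c,a'$ generate a subgroup $W$ of index at most $2$ in $G$. Write $a=su+a_N$ with $a_N\in N$. Since $u\rho=(\sin\lambda)v-(\cos\lambda)u$, the four roots are linearly independent and
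\begin{equation}\label{cos}
\cos\lambda=\frac{\langle a_N,a_N\rho\rangle-t}{s^2},\qquad s^2=1-|a_N|^2 .
\end{equation}
Inverting the Gram matrix of $b,c$ gives
\[ |a_N|^2=\frac{\beta^2+\gamma^2+2\beta\gamma\mu}{1-\mu^2},\qquad
\langle a_N,a_N\rho\rangle=\begin{cases}|a_N|^2&\text{(straight)},\\[2pt] \dfrac{2\beta\gamma+\mu(\beta^2+\gamma^2)}{1-\mu^2}&\text{(twisted)}.\end{cases} \]
The resulting forms of (\ref{cos}) are shown in Table~\ref{graphs}.

First suppose that the star is an $n$-gon, with $c$ normal to its plane. In the straight case the hyperplane $c^\perp$ is invariant under $G$ and contains $v$, which is impossible. In the twisted case with $t=0$, the roots $a,b$ and $a',c$ span orthogonal planes, and $W=D_n\times D_n$ is finite for every $n$. All other cases are covered by the next lemma.

\begin{lemma}\label{galois}
Let $H$ be polyhedral, or let $H=[2,n]$ in the twisted case with $t\neq0$. Then $G$ is finite if and only if $n\leq5$ (where applicable),
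\begin{equation}\label{tval}
t\in\{0,\ \pm\tfrac12,\ \pm\tfrac{\sqrt2}2,\ \pm\tfrac\tau2,\ \pm\tfrac1{2\tau}\},
\end{equation}
and all algebraic conjugates of $\cos\lambda$ lie in $(-1,1)$.
\end{lemma}

\begin{proof}
The diagram of $a,b,c,a'$ is connected, so $W$ is absolutely irreducible. If it is finite, it has type $A_4$, $B_4$, $D_4$, $F_4$ or $H_4$. In these groups a product of two reflections has period at most $5$, which gives $n\leq5$ and (\ref{tval}).

Assume these two conditions, and let $M$ be the Gram matrix of $a,b,c,a'$. The entries of $2M$ are algebraic integers in $\mathbb{Q}(\sqrt2,\sqrt5)$, and so are those of the matrices of $W$ in this basis. For an automorphism $\sigma$ of this field, $W^\sigma$ preserves the form $M^\sigma$. If $W$ is finite, then $W^\sigma$ is finite and absolutely irreducible. Its invariant form is then unique up to scalars, so $M^\sigma$ is positive definite. Conversely, if all $M^\sigma$ are positive definite, then the matrix entries of $W$ are bounded together with their conjugates, so $W$ is finite.

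Let $M_0$ be the Gram matrix of $a,b,c$. All its conjugates are positive definite, since $H$ is finite. We have $s^2=\det M_0/(1-\mu^2)$ and
\[\det M=s^2(1-\cos^2\lambda)\det M_0.\]
So $M^\sigma$ is positive definite exactly when $|(\cos\lambda)^\sigma|<1$.
\end{proof}

We now substitute the nine numbers (\ref{tval}) into each formula, bearing in mind that conjugation changes the signs of $\sqrt2$ and $\sqrt5$ independently. The values that pass the test are in the last column of Table~\ref{graphs}. In the first line, for instance, $t=-\frac12$, $-\frac{\sqrt2}2$, $-\frac\tau2$ give $\cos\lambda>1$. This also eliminates their conjugates $t=\frac{\sqrt2}2$, $\frac1{2\tau}$, and leaves $t=0$, $\frac12$, $\frac\tau2$, $-\frac1{2\tau}$.

\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|l|l|l|}\hline
star & $(\beta,\gamma)$ & type & $\cos\lambda$ & values with $G$ finite\\ \hline\hline
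tetrahedron & $(\frac12,0)$ & straight & $(1-3t)/2$ & $\frac12,\ -\frac14,\ \frac{1\pm3\sqrt5}8$\\
 & & twisted & $(1-6t)/4$ & $-\frac12,\ \frac14,\ \frac{-1\pm3\sqrt5}8$\\ \hline
octahedron, $[3,3]$ & $(\frac12,\frac12)$ & straight & $1-2t$ & $0$\\
 & & twisted & $1-2t$ & $0$ (but $G_v\neq H$)\\ \hline
octahedron, $[3,4]$ & $(\frac12,0)$ & straight & $1-2t$ & $0$\\
 & & twisted & $\frac{\sqrt2}2-2t$ & $\pm\frac{\sqrt2}2$\\ \hline
cube & $(\frac{\sqrt2}2,0)$ & straight & $2-3t$ & $\frac12$\\
 & & twisted & $1-3t$ & $-\frac12$\\ \hline
cuboctahedron & $(\frac12,\frac{\sqrt2}2)$ & straight & $3-4t$ & none\\
 & & twisted & $2\sqrt2-4t$ & $0$\\ \hline
icosahedron & $(\frac12,0)$ & straight & $\tau^2-\sqrt5\,\tau t$ & $\frac\tau2,\ -\frac1{2\tau}$\\
 & & twisted & $\frac12\tau^3-\sqrt5\,\tau t$ & $-\frac\tau2,\ \frac1{2\tau}$\\ \hline
dodecahedron & $(\frac\tau2,0)$ & straight & $\tau^4-3\tau^2t$ & $\frac12$\\
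 & & twisted & $\frac12\tau^4-3\tau^2t$ & $-\frac12$\\ \hline
icosidodecahedron & $(\frac12,\frac\tau2)$ & straight & $\tau^2+\tau^4-4\tau^2t$ & none\\
 & & twisted & $2\tau^3-4\tau^2t$ & $0$\\ \hline
$n$-gon & $(\cos\frac\pi n,0)$ & twisted & $-t/\sin^2\frac\pi n$ & $0$ for all $n$\\
 & & & & $\pm\frac23,\ \pm\frac{2\sqrt2}3$ for $n=3$\\
 & & & & $\pm\frac2{\sqrt5}$ for $n=5$\\ \hline
\end{tabular}
\medskip
\caption{The edge graphs with dihedral $G_2$.}\label{graphs}
\end{table}

\begin{lemma}\label{stab}
We have $G_v=H$ for every value in Table~\ref{graphs}, except in the twisted octahedral case with $H=[3,3]$.
\end{lemma}

\begin{proof}
The groups $[3,4]$ and $[3,5]$ are maximal finite subgroups of $O(3)$, and the only finite subgroup properly containing $[3,3]$ is $[3,4]$.

If the star is a tetrahedron and $G_v=[3,4]$, then $\lambda$ must also occur for the cube, so $\cos\lambda=\pm\frac12$. In these two cases we may take $v=\frac12(1,1,1,1)$, let $H$ permute the coordinates, and take $\pm\mathrm{diag}(-1,1,1,1)$ in $\rho G_2$. Then $G$ consists of signed permutations, so $G_v=H$ after all.

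If the star is an octahedron and $H=[3,3]$, take $v=e_1$ and $v'=e_2$. Then $W$ is the group of permutations with an even number of sign changes, and $W_v=H$. In the straight case $\rho$ transposes the first two coordinates, so $G=W$. In the twisted case $\rho$ also changes the sign of one other coordinate. That sign change then lies in $G_v$ but not in $H$.

Finally let $H=[2,n]$. If $t=0$, then $v$ lies in one of the two planes of $W=D_n\times D_n$, the coset $W\rho$ interchanges these planes, and $G_v=W_v=H$. If $t\neq0$, then $n=3$ or $5$. No polyhedral group has a mirror perpendicular to an axis of odd period, so $G_v=[2,kn]$ for some $k$. The reflections in $G$ generate an irreducible group of rank $4$, whence $kn\leq5$ and $k=1$.
\end{proof}

\subsection{The faces}

Fix a value from Table~\ref{graphs} with $G_v=H$, an angle $\alpha$, and the vertex $w$. By Lemma~\ref{wyt}, we may take for $R_0$ any involution in $\rho G_2$, and for $R_1$ any element of $H$ interchanging $v'$ and $w$. All elements of $\rho G_2$ act on $P$ as the same reflection. On $N$ they act as $m$ reflections and $m$ rotations. The rotation angles are the even multiples of $\pi/m$ in the straight case and the odd multiples in the twisted case.

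\medskip
\noindent{\bf Case I: $T\in H$}
\medskip

Here $G(\K)=G$, and distinct complexes are non-congruent, by Lemma~\ref{wyt}(a,c). There are two choices for $R_1$, a reflection and a half-turn of $V$, and they differ by $T$. As $w_N$ lies on a mirror of $G_2$, the angle $\psi$ takes $m$ values modulo $2\pi$, namely the rotation angles just listed.

If $\psi\in\{0,\pi\}$, then all choices of $R_0$ and $R_1$ agree up to $T$, which fixes the face pointwise. We obtain one complex, with $r=m$; it has \emph{face mirrors}. This does not happen when $m=2$, since the $n$-gonal cases are twisted.

If $\psi\notin\{0,\pi\}$, then $R_0$ acts on $N$ as a reflection and is determined by $\psi$. The two choices of $R_1$ give different faces, because the vertex preceding $w$ is $w'R_1$ and $w'T\neq w'$. The faces of the complex through $(w,v,v')$ are $F_2$ and $F_2T$, and they belong to $(\psi,R_1)$ and $(-\psi,R_1)$. So each pair $\pm\psi$ yields exactly two complexes, with $r=2m$.

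Altogether there are $m$ complexes for each angle without a dagger.

\medskip
\noindent{\bf Case II: $T\notin H$}
\medskip

Now $R_1$ is unique, $r=2m$, and only one face passes through $(w,v,v')$. Different choices of $R_0$ give different vertices $w'$, and hence different complexes.

Suppose first that $H$ is the full group of the star. Then $T$ does not preserve the star, so $G(\K)=G$ and these complexes are mutually non-congruent. For the cuboctahedron and icosidodecahedron the type is twisted and $m=2$, so $\rho G_2$ contains two involutions. For the dodecahedron $m=3$, and there are four in either type: three act on $N$ as reflections, and one as $I$ or $-I$.

There remains the straight octahedral case with $H=[3,3]$, where $T$ normalizes $G_2$. The two involutions acting on $N$ as $\pm I$ give $\psi\in\{0,\pi\}$. By Lemma~\ref{wyt}(b), their complexes have the larger vertex-figure group $[3,4]$ and were counted in Case~I. The other two give $\psi=\pm\pi/2$ and are conjugate under $T$. They yield one new complex.

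\medskip
The numbers obtained are listed in the column ``dihedral'' of Table~\ref{final}. Adding them, we arrive at the following result.

\begin{theorem}\label{dihthm}
Up to similarity, the finite regular complexes in $\E^4$ with $r\geq3$ and dihedral $G_2$ are $\varphi(n)$ complexes with an $n$-gonal star and $\lambda=\pi/2$ for each $n\geq3$, and 143 others.
\end{theorem}

\section{Complexes with cyclic $G_2$}\label{cyc}

Let $G=G(\K)$ have $G_2=C_m$, with $m\geq3$. Then $T\notin G$, but $T$ normalizes $G_2$. By Lemma~\ref{wyt}(b) we have $\psi\notin\{0,\pi\}$. Hence $R_0$ acts on $N$ as a reflection, and it is a proper isometry determined by $\lambda$ and $\psi$.

Suppose for the moment that $H$ is a rotation group, so that $R_1$ is a half-turn. Since $T$ normalizes $G_2$ and commutes with $R_1$, the group $\widehat H=\langle H,T\rangle$ contains $H$ with index $2$. In it, $u$ has the stabilizer $\langle G_2,T\rangle=D_m$. So $\widehat H$ and $\alpha$ appear in Table~\ref{stars}, without a dagger. By Lemma~\ref{starlem} the following three cases are exhaustive.

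\medskip
\noindent{\bf Case I: $H$ is a rotation group and $\psi$ is a multiple of $\pi/m$}
\medskip

The product $R_0TR_0T$ fixes $P$ pointwise and rotates $N$ through $\pm2\psi$, so it lies in $G_2$. Hence $R_0$ normalizes $\langle G_2,T\rangle$, and $T$ normalizes $G$. The group $\langle G,T\rangle$ is therefore finite, with vertex stabilizer $\widehat H$, and the edge graph appears in Table~\ref{graphs}.

Conversely, take any choice in Case~I of Section~\ref{dih} with $m\geq3$, with $\psi\notin\{0,\pi\}$, and with $R_1$ the half-turn. Replacing $D_m$ by $C_m$ replaces the group and its vertex stabilizer by their rotation subgroups. Lemma~\ref{wyt} then gives a complex with $r=m$ and cyclic $G_2$. Two of these are congruent only if they differ at most in the sign of $\psi$. So for each edge graph and each angle without a dagger, we count the admissible $\psi$ in $(0,\pi)$. There is one if $m=3$, or if $m=4$ and the type is straight. There are two if $m=5$, or if $m=4$ and the type is twisted.

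The tetrahedron, octahedron, cube, icosahedron and dodecahedron thus contribute $8+5+2+16+4=35$ complexes.

\medskip
\noindent{\bf Case II: $H$ is a rotation group and $\psi$ is not a multiple of $\pi/m$}
\medskip

Identify $\E^4$ with the quaternions, with $v=1$, so that $V$ consists of the pure quaternions. The proper orthogonal maps are $(p,q)\colon x\mapsto p^{-1}xq$, with unit quaternions $p,q$ determined up to a common sign. Those fixing $v$ are the maps $(p,p)$. Let $h(p)$ be the rotation of $V$ induced by $(p,p)$; for pure $p$ it is the half-turn about $p$. The homomorphism $(p,q)\mapsto(h(p),h(q))$ has kernel $\{\pm I\}$. Let $\overline G$ be the image of the rotation subgroup of $G$, and let $G_L$ and $G_R$ be its two projections. Then $G$ is finite if and only if $G_L$ and $G_R$ are. We shall use the following observation.

\begin{itemize}
\item[$(*)$] If $\overline G$ contains a pair (half-turn, identity), then $-I\in G$, and so $G$ contains the full preimage of $\overline G$.
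\end{itemize}
Indeed, an element over such a pair is $x\mapsto\pm px$ with $p$ pure, and its square is $-I$.

For unit vectors $p,q\in N$ with $p^{-1}q=v'$, the map $(p,q)$ acts on $P$ as the reflection interchanging $v,v'$, and on $N$ as the reflection interchanging $p,q$. Every reflection of $N$ arises in this way. So $R_0=(p,q)$ for such a pair, unique up to sign, and $p\neq\pm q$. Measuring arguments in $N$, we have
\begin{equation}\label{psi}
\psi\equiv\arg p+\arg q-2\arg w_N \pmod{2\pi}.
\end{equation}
Moreover $G_L=\langle H,h(p)\rangle$ and $G_R=\langle H,h(q)\rangle$.

If $H=[3,4]^+$ or $[3,5]^+$, then $G_L=G_R=H$ by maximality. So $H$ contains $h(p)$ and $h(q)$. It also contains $-T|_V$, the half-turn about the line in $N$ perpendicular to $w_N$. The product of any two of these half-turns lies in $G_2$, so their axes meet at multiples of $\pi/m$. By (\ref{psi}), $\psi$ is then a multiple of $\pi/m$, contrary to our assumption.

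Hence $H=[3,3]^+$ and $m=3$. The finite rotation groups properly containing $H$ are one octahedral group $O$ and two icosahedral groups $I_+,I_-$. The unit vectors on their half-turn axes in $N$ form three regular hexagons $X_0,X_+,X_-$, while $H$ itself has no such axis. If $u$ is a multiple of $(1,1,1)$, these hexagons contain
\[ \tfrac1{\sqrt2}(1,-1,0),\qquad \tfrac12(\tau,-1,-\tau^{-1}),\qquad \tfrac12(1,-\tau,\tau^{-1}), \]
respectively. Thus $X_\pm$ is obtained by rotating $X_0$ through $\pm\theta$, where
\[ \theta=\arccos\frac{\tau^2}{2\sqrt2}\approx22.24^\circ . \]
The group $G$ is finite exactly when $p\in X_\epsilon$ and $q\in X_{\epsilon'}$ for some $\epsilon,\epsilon'\in\{0,\pm1\}$. As $w_N$ is perpendicular to a vector of $X_0$, equation (\ref{psi}) gives $\psi\equiv(\epsilon+\epsilon')\theta$ modulo $\pi/3$. So in the present case $\epsilon+\epsilon'\neq0$.

\medskip
\noindent{\em Case IIa: $\epsilon=\epsilon'\neq0$}
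\medskip

Now $G_L=G_R=I_\epsilon\cong A_5$ is simple. So $\overline G$ is either $I_\epsilon\times I_\epsilon$ or the graph of an automorphism. Such an automorphism would fix $H\cong A_4$ pointwise and hence be trivial, giving $p=\pm q$. Therefore $\overline G=I_\epsilon\times I_\epsilon$. By $(*)$, $G_v$ contains $I_\epsilon$, so $G_v\neq H$ and there is no complex.

\medskip
\noindent{\em Case IIb: exactly one of $\epsilon,\epsilon'$ is zero}
\medskip

Here $G_v\subseteq G_L\cap G_R=O\cap I_\pm=H$. By Lemma~\ref{wyt}, every such choice gives a complex with $r=3$ and $G(\K)=G$, and different $R_0$ give different complexes. There are 72 pairs $(p,q)$ in $X_0\times(X_+\cup X_-)$. Half of them have the orientation needed for $p^{-1}q=\cos\lambda+u\sin\lambda$ with $0<\lambda<\pi$. Up to sign, this leaves 18 choices for $R_0$, three for each of the values
\begin{equation}\label{six}
\lambda=\theta,\quad \tfrac\pi3\pm\theta,\quad \tfrac{2\pi}3\pm\theta,\quad \pi-\theta .
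\end{equation}
Another 18 choices have $q\in X_0$. Conjugation by the improper isometry $T$ interchanges the isomorphism types of $G_L$ and $G_R$, so it matches the first 18 with the second. By Lemma~\ref{wyt}(c) there are exactly 18 congruence classes.

Since $O$ and $I_\pm$ have no non-trivial common quotient, $\overline G$ is their direct product. By $(*)$ we get $|G|=2880$, so these complexes have 240 vertices. For $\lambda=\theta$ the edge graph is the network known in physics as polytope 240 (see \cite{sm}).

\medskip
\noindent{\bf Case III: $H=[3,3]^*$}
\medskip

We keep the notation of Case~II. Now $H$ contains quaternion conjugation, which transforms $R_0=(p,q)$ into $(q,p)$. So $G_L$ contains $[3,3]^+$, $h(p)$ and $h(q)$. Since it is finite, $p$ and $q$ lie in the same hexagon $X_\epsilon$. If $\epsilon\neq0$, then $G_v$ contains $I_\epsilon$ as in Case~IIa, which is impossible.

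If $\epsilon=0$, then $\omega=h(p)h(q)$ is a rotation of period $3$ about $u$. The product of $(p,q)$ and $(q,p)$ has image $(\omega,\omega^{-1})$ in $\overline G$. As $(\omega,\omega)\in\overline G$, also $(\omega^2,1)\in\overline G$. Conjugating by the diagonal copy of $[3,3]^+$ shows that $\overline G$ contains $[3,3]^+\times1$. Hence it contains $(\omega^{-1}h(p),h(q))=(h(q),h(q))$. By $(*)$ we then have $h(q)\in G_v$, although $h(q)\notin H$. So Case~III contributes nothing.

\medskip
The three cases together give the following theorem.

\begin{theorem}\label{cycthm}
Up to similarity, there are exactly $35+18=53$ finite regular complexes in $\E^4$ with $r\geq3$ and cyclic $G_2$.
\end{theorem}

\section{The enumeration}\label{enum}

Theorems~\ref{iso}, \ref{dihthm} and~\ref{cycthm} combine to give our main result.

\begin{theorem}\label{main}
Consider regular polygonal complexes which are not polyhedra.
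\begin{itemize}
\item[(a)] In $\E^3$ there are exactly 25 up to combinatorial isomorphism. Every isomorphism between them is a similarity, and every automorphism is a symmetry.
\item[(b)] In $\E^4$ the finite ones are, up to similarity, $\varphi(n)$ complexes with edge graph $K_{n,n}$ for each $n\geq3$, and exactly 196 further complexes. They are listed in Table~\ref{final}.
\end{itemize}
\end{theorem}

\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|c|}\hline
star & edge graphs & dihedral & cyclic & $r$ & total\\ \hline\hline
tetrahedron & 8 & 3 & 1 & $3,6$ & 32\\
tetrahedron, $\lambda$ as in (\ref{six}) & 6 & 0 & 3 & $3$ & 18\\
octahedron, $H=[3,3]$ & 1 & 1 & 0 & $4$ & 1\\
octahedron, other $H$, straight & 1 & 4 & 1 & $4,8$ & 5\\
octahedron, twisted & 2 & 4 & 2 & $4,8$ & 12\\
cube & 2 & 3 & 1 & $3,6$ & 8\\
cuboctahedron & 1 & 4 & 0 & $4$ & 4\\
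icosahedron & 4 & 10 & 4 & $5,10$ & 56\\
dodecahedron & 2 & 14 & 2 & $3,6$ & 32\\
icosidodecahedron & 1 & 12 & 0 & $4$ & 12\\
triangle, $\lambda\neq\pi/2$ & 4 & 2 & 0 & $4$ & 8\\
pentagon, $\lambda\neq\pi/2$ & 2 & 4 & 0 & $4$ & 8\\ \hline
 & & & & & 196\\ \hline\hline
$n$-gon, $\lambda=\pi/2$ & 1 & $\varphi(n)$ & 0 & $4$ & $\varphi(n)$\\ \hline
\end{tabular}
\medskip
\caption{The finite regular complexes in $\E^4$ with $r\geq3$. The columns ``dihedral'' and ``cyclic'' give the number of complexes per edge graph with $G_2$ of that kind.}\label{final}
\end{table}

The infinite family has a simple description. Let $x_i$ and $y_j$, with indices modulo $n$, be the vertices of two concentric congruent regular $n$-gons in orthogonal planes, and join every $x_i$ to every $y_j$. For $0<k<n/2$ with $(k,n)=1$, the faces are either all the quadrilaterals $(x_i,y_j,x_{i+k},y_{j+k})$ or all the $2n$-gons
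\[ (x_i,\,y_j,\,x_{i+k},\,y_{j\pm k},\,x_{i+2k},\,y_{j\pm2k},\,\dots). \]
Multiplying the indices by $k$ shows that the isomorphism type does not depend on $k$. So, in contrast to part (a), arbitrarily many non-similar regular complexes in $\E^4$ can be isomorphic.

As a check, the counting rules can be compared with \cite{ps2}. The crystallographic solutions of $\cos\lambda=1$ in Table~\ref{graphs} correspond to the five edge graphs that occur in $\E^3$. Applied to the tetrahedral, octahedral, cubical, cuboctahedral and square stars, the rules give $4$, $6$, $4$, $8$ and $2$ complexes. The twenty-fifth is $\K_2(1,2)$, whose vertex-figure group $[3,3]^*$ is ruled out on the sphere by Case~III of Section~\ref{cyc}.

\section{Subcomplex relationships}\label{sub}

We return to $\E^3$ and show that the 25 complexes admit no combinatorial subcomplex relationships beyond the geometric ones given in \cite[\S8]{ps2}.

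\begin{theorem}\label{emb}
Let $\K$ and $\LL$ be regular complexes in $\E^3$, neither a polyhedron. Then every embedding $f$ of $\K$ in $\LL$ is the restriction of a similarity.
\end{theorem}

\begin{proof}
If the edge graphs have the same valency, then the image of $f$ is closed under adjacency. So $f$ is an isomorphism of edge graphs, and Theorem~\ref{crit}(a) applies.

Otherwise $f$ embeds the vertex-figure of $\K$ in a vertex-figure with more vertices, and we inspect the graphs in (A). The tetrahedron is not a subgraph of any of the larger ones. Every edge of the cuboctahedron lies on just one triangle and one $4$-cycle, so this graph contains neither the octahedron nor the cube. The cube has no triangles and does not contain the octahedron. Hence $\K$ has a double square as its vertex-figure, and $\LL$ has a double octahedron or a double cube.

Let $zv$ be an edge of $\K$. Let $x,x'$ be the vertices adjacent to $v$ in the vertex-figure at $z$, and let $y,y'$ be those adjacent to $z$ in the vertex-figure at $v$. By (B), the two faces through $(x,z,v)$ are mirror images in the plane of this path. They continue to different vertices, since a regular polygon with four consecutive coplanar vertices is planar. So one continues to $y$ and the other to $y'$.

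Applying (B) to the images of these faces, we see that the plane through $xf,zf,vf$ is the perpendicular bisector of $yf$ and $y'f$. The same is true with $x'$ in place of $x$. Hence $xf$, $x'f$, $vf$ are coplanar with the center $zf$ of the vertex-figure. Two neighbors of a vertex of a cube are never in this position, and two neighbors of a vertex of an octahedron are so only when they are opposite.

Thus $f$ maps the square at each vertex of $\K$ onto an equatorial square of an octahedron. It follows that the coordinates of $f$ are harmonic, and $f$ is affine by Lemma~\ref{harm}. By (A), its linear part takes any two of $e_1,e_2,e_3$ to orthogonal vectors of equal length. So $f$ is a similarity.
\end{proof}

The theorem fails if $\K$ is allowed to be a polyhedron, and then non-geometric relationships do occur. Join each $x\in\mathbb{Z}^3$ to the three points $x+(-1)^{x_i+x_{i+1}}e_i$, with $i$ taken modulo $3$. Modulo the body-centered cubic lattice this graph is $K_4$. The lifts of the triangles of $K_4$ are the paths that use the three coordinate directions cyclically. Their periods generate the lattice, so the graph is the maximal abelian cover of $K_4$, the net \textbf{srs} (see \cite{sun}). Along each lift, the signs of consecutive steps in the directions $e_1,e_2,e_3$ have product $-1$. So the lifts are Petrie polygons of the cubical tessellation, all of one hand, and therefore faces of a copy of $\K_7(1,1)$.

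The regular polyhedron of type $\{\infty,3\}$ with helices over triangles also has the net \textbf{srs}~\cite{nets}. Its faces are periodic after three steps, so they too are the lifts of the triangles. Hence it embeds in $\K_7(1,1)$. No similar copy of it is a subcomplex, because its edges meet at $120^\circ$. This example is close to a construction of Pellicer~\cite{pel}, and we claim no novelty for it.

We have not listed all embeddings of regular polyhedra in the 25 complexes, nor sorted the complexes of Table~\ref{final} into isomorphism types. The main remaining problem is the enumeration of the infinite regular complexes in $\E^4$, where $G_2$ can be a polyhedral group and the edge graphs no longer depend on a single angle.

\end{document}
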